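\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\A}{{\mathbb A}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\bk}{{\mathbf k}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cL}{{\mathcal L}}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{Blowups and complements of elliptic varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth variety which is algebraically elliptic in the sense of Gromov and let $C$ be a closed subset of $X$ of codimension at least 3 in general position. We prove that $X\setminus C$ is algebraically elliptic and that, for smooth $C$, so is the blowup of $X$ along $C$. In particular, every algebraically elliptic variety of dimension at least 3 stays algebraically elliptic after finitely many general points are removed or blown up. Both facts follow from a criterion which allows a dominating spray to be undefined on a set of fiberwise codimension 3.
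\end{abstract}

\maketitle

{\renewcommand{\thefootnote}{}\footnotetext{2020 \textit{Mathematics Subject Classification:} 14E05, 14M20, 32Q56.\\ \textit{Key words}: Gromov ellipticity, spray, blowup, indeterminacy set.}}

\section{Introduction}

We work over an algebraically closed field $\bk$ of characteristic zero. A spray on a smooth variety $X$ is a triple $(E,p,s)$, where $p:E\to X$ is a vector bundle and $s:E\to X$ is a morphism that agrees with $p$ on the zero section. It is dominating if the restriction $s_x:E_x\to X$ to every fiber is a submersion at the origin, and $X$ is called (algebraically) elliptic if it has a dominating spray. Gromov, who introduced this notion, asked whether it is birationally invariant \cite[3.5.E$'''$]{Gro89}. The first case to consider is whether ellipticity survives a blowup with a smooth center. This question was posed by Kaliman, Kutzschebauch and Truong \cite{KKT} and is listed as open in Zaidenberg's survey \cite[Section 4.2]{Za}. A closely related question is whether ellipticity survives the removal of a closed subset of codimension at least 2.

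Positive answers are known for varieties with additional structure. L\'arusson and Truong \cite{LT} treated blowups of varieties covered by complements of subsets of codimension at least 2 in affine spaces, and their theorem was extended to locally stably flexible varieties in \cite[Theorem 0.6]{KKT}. Smooth complete retract rational varieties, and hence their blowups, are elliptic by the results of Banecki \cite{Ba} and Kaliman \cite{Ka26}; the uniformly rational case was done earlier in \cite{AKZ}. Subsets of codimension at least 2 can be removed from flexible varieties by a theorem of Flenner, Kaliman and Zaidenberg \cite{FKZ}. Recently Dvorsky, Kaliman and Zaidenberg \cite[Theorem 1.4]{DKZ} proved the same for smooth cubic hypersurfaces and quartic double spaces, using families of birational involutions. For an arbitrary complex elliptic variety Kusakabe \cite{Ku} showed that a blowup with a smooth center is an Oka manifold. As far as we know, algebraic ellipticity of such a blowup was not known even when the center is one general point.

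In this paper no additional structure on the variety is required. Our first theorem says that a dominating spray need not be defined everywhere.

\begin{thm}\label{int.t1}
Let $Y$ be a smooth variety. Suppose that for every $y\in Y$ there are a neighborhood $U$ of $y$, a closed subset $T\subset U\times \A^N$ disjoint from $U\times\{0\}$, and a morphism $\varphi:(U\times\A^N)\setminus T\to Y$ such that $\varphi(u,0)=u$ for all $u\in U$ and $\varphi(y,\cdot)$ is a submersion at $0$. If all fibers of $T\to U$ have codimension at least $3$ in $\A^N$, then $Y$ is elliptic.
\end{thm}

For a spray $(E,p,s)$ on $X$ let $E^2=\{(e_1,e_2)\in E\times E\mid s(e_1)=p(e_2)\}$ and $s^2(e_1,e_2)=s(e_2)$. We call a closed subset $C\subset X$ {\em small} for this spray if $C$, $s^{-1}(C)$ and $(s^2)^{-1}(C)$ have codimension at least 3 in $X$, $E$ and $E^2$, respectively.

\begin{thm}\label{int.t2}
Let $X$ be a smooth elliptic variety and $C\subset X$ be a closed subset which is small for some dominating spray. Then $X\setminus C$ is elliptic. If $C$ is smooth, then the blowup of $X$ along $C$ is elliptic as well.
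\end{thm}

For subsets of codimension at least 3 smallness is a general position condition, and we get the following consequences.

\begin{cor}\label{int.c1}
Every smooth elliptic variety $X$ of dimension at least $3$ contains a closed subset $\Sigma$ with $\dim\Sigma\leq 1$ such that for every finite set $C\subset X\setminus\Sigma$ both $X\setminus C$ and the blowup of $X$ at $C$ are elliptic.
\end{cor}

\begin{cor}\label{int.c2}
Every smooth elliptic variety $X$ has a finite partition into locally closed subvarieties $X_i$ such that the conclusions of Theorem \ref{int.t2} hold for each closed $C$ with $\dim (C\cap X_i)\leq \dim X_i-3$ for all $i$. In particular, they hold for the intersection of three or more general members of base point free linear systems.
\end{cor}

\begin{cor}\label{int.c3}
If $X$ has a dominating spray $(E,p,s)$ with $s$ flat, then the conclusions of Theorem \ref{int.t2} hold for every closed $C$ of codimension at least $3$.
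\end{cor}

Thus both questions have a positive answer for general centers of codimension at least 3. We do not settle them for centers of codimension 2 or for centers in special position, see Remark \ref{main2.r1}.

The obvious way to get a genuine spray from the morphism $\varphi$ of Theorem \ref{int.t1} is to restrict it to a general line in $\A^N$. This works near a general point of $Y$, but it can fail near a special point because $T$ is not proper over $U$. After the preliminaries of Section 2, we show in Section 3 how to combine two rational sprays so that regularity of one of them near a general point removes a part of the indeterminacy of the other near a special point. In Section 4 we iterate this construction and prove Theorem \ref{int.t1} and the first half of Theorem \ref{int.t2}. Blowups and the corollaries are treated in Section 5.

\section{Sprays}

Varieties are irreducible and separated, and points are closed points. The empty set has dimension $-\infty$. For a map $\varphi$ defined on a subset of $U\times\A^N$ we write $\varphi_u=\varphi(u,\cdot)$, and $T_u$ denotes the fiber of a set $T$ over $u$.

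\begin{defi}\label{pre.d1}
Let $Y$ be a smooth variety.

(1) A {\em local spray} at $y\in Y$ is a morphism $\sigma:U\times\A^1\to Y$ with $\sigma(u,0)=u$, where $U$ is a neighborhood of $y$. Its {\em velocity} is $\dot\sigma(y)=\frac{\partial\sigma}{\partial t}(y,0)$. The span of the velocities of all local sprays at $y$ is denoted by $V_y\subset T_yY$.

(2) A {\em rational spray} is a rational map $\sigma:Y\times\A^1\dashrightarrow Y$ whose domain of regularity $\Dom\sigma$ meets $Y\times\{0\}$ and which satisfies $\sigma(u,0)=u$ there. We let
$$B(\sigma)=\{u\in Y\mid \{u\}\times\A^1\not\subset\Dom\sigma\}.$$
This set is constructible, and $\dot\sigma(y)$ is defined for $y\notin B(\sigma)$. The map $\sigma$ restricts to a local spray at $y$ exactly when $y\notin\overline{B(\sigma)}$.

(3) A {\em partial spray} over an open set $U\subset Y$ is a morphism $\varphi:(U\times\A^N)\setminus T\to Y$ with $\varphi(u,0)=u$, where $T$ is closed, is disjoint from $U\times\{0\}$, and $\dim T_u\leq N-3$ for all $u\in U$.
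\end{defi}

We shall check ellipticity by means of the following form of Gromov's localization principle, due to Kaliman and Zaidenberg.

\begin{thm}\label{pre.t1}
{\rm (\cite[Lemma 2.5]{KZ25}, see also \cite[Theorem 1.1]{KZ24})} A smooth variety $Y$ such that $V_y=T_yY$ for every $y\in Y$ is elliptic.
\end{thm}

The next lemma is the rescaling argument of \cite[3.5.B]{Gro89} applied to rational maps.

\begin{lem}\label{pre.l1}
Let $f:\Omega\to Y$ be a morphism of varieties and $h$ be a nonzero regular function on $\Omega$. Let $G:\Omega\times\A^1\dashrightarrow Y$ be a rational map which is regular and equal to $f$ at the points of $\{h\neq0\}\times\{0\}$. Then for all large $m$ the rational map $G(\omega,h(\omega)^m\mu)$ is regular and equal to $f$ at all points of $\Omega\times\{0\}$.
\end{lem}

\begin{proof}
Passing to a finite open cover, we may assume that $\Omega$ is affine with coordinate ring $A$ and that $f(\Omega)$ lies in an affine open set $Y'\subset Y$. Let $\theta$ be one of finitely many generators of $\cO(Y')$. The rational function $\theta\circ G$ is regular along the subset $\{\mu=0\}$ of ${\rm Spec}\,A_h[\mu]$, so its ideal of denominators is comaximal with $(\mu)$. Hence
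$$\theta\circ G=\theta\circ f+\frac{\alpha(\mu)}{1+\alpha'(\mu)},\qquad \alpha,\alpha'\in\mu A_h[\mu].$$
For large $m$ the polynomials $\alpha(h^m\mu)$ and $\alpha'(h^m\mu)$ belong to $\mu A[\mu]$, and the lemma follows.
\end{proof}

\begin{nota}\label{pre.n1}
Let $(E,p,s)$ be a dominating spray on $X$. Following \cite[1.3.B]{Gro89} we compose it with itself. For $j\geq1$ let $E^j$ be the variety of {\em chains} $(e_1,\ldots,e_j)$, where $e_i\in E$ and $p(e_{i+1})=s(e_i)$. We regard $E^j$ as a variety over $X$ via $p(e_1)$ and put $s^j(e_1,\ldots,e_j)=s(e_j)$. We also put $E^0=X$ and $s^0={\rm id}$. Then $E^{j+1}$ is the vector bundle $(s^j)^*E$ over $E^j$. The chains of zero vectors form the zero section of $E^j\to X$. The restriction of $s^j$ to the fiber $E^j_x$ is denoted by $s^j_x$.
\end{nota}

\begin{lem}\label{pre.l2}
If $C$ is small for $(E,p,s)$, then $(s^3_x)^{-1}(C)$ has codimension at least $3$ in $E^3_x$ for every $x\in X$.
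\end{lem}

\begin{proof}
Let $d_j(x)$ be the codimension of $(s^j_x)^{-1}(C)$ in $E^j_x$. We show that $d_j\geq j$ everywhere for $j\leq 3$. This is clear for $j=0$. Suppose that it holds for some $j\leq2$. By smallness $d_j\geq3$ on a dense open set $X'\subset X$. The fiber of the projection $E^{j+1}_x\to E_x$ over $e$ is $E^j_{s(e)}$, and $s_x^{-1}(X\setminus X')$ is a proper closed subset of $E_x$ because $s_x$ is dominant. Hence $d_{j+1}(x)\geq\min(3,j+1)=j+1$.
\end{proof}

\begin{lem}\label{pre.l3}
Let $C$ be small for $(E,p,s)$ and $\beta:U\to X$ be a morphism from an affine variety. Then there are a smooth $U$-morphism $\rho:U\times\A^N\to U\times_XE^3$ and a section $\iota$ of $\rho$, both preserving the zero sections. The morphism $\varphi=s^3\circ\rho:U\times\A^N\to X$ has the following properties:

{\rm (1)} $\varphi(u,0)=\beta(u)$;

{\rm (2)} $\varphi_u$ is a submersion at $a$ whenever the last vector of the chain $\rho(u,a)$ is zero (in particular, at $a=0$);

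{\rm (3)} $\dim\varphi_u^{-1}(C)\leq N-3$ for all $u\in U$.
\end{lem}

\begin{proof}
Each $U\times_XE^j$ is affine, so the vector bundle $U\times_XE^{j+1}$ over it is a direct summand of a trivial bundle. Composing the three projections and the three inclusions we get $\rho$ and $\iota$. Statement (1) is clear. Since $\rho_u$ is smooth, (2) holds because the spray is dominating, and (3) follows from Lemma \ref{pre.l2}.
\end{proof}

\section{Removal of Indeterminacy}

The following example shows the difficulty that we have to overcome.

\begin{exa}\label{cri.e1}
Let $T=\{(u,a)\in\A^3\times\A^3\mid u_1a_1=u_2a_2=u_3a_3=1\}$. Each $T_u$ has at most one point and $T_0$ is empty. However, for a general $a$ the set of those $u$ for which $T_u$ meets the line $\bk a$ is a curve with $0$ in its closure. So there is no neighborhood of $0$ over which this line avoids $T$.
\end{exa}

We shall replace lines by polynomial curves that depend on the base point. They are provided by the next lemma, in which $(\lambda,\mu)$ are the coordinates on $\A^2$.

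\begin{lem}\label{cri.l1}
Let $U$ be an affine variety with coordinate ring $R$, $W\subset U$ be a closed subset with ideal $I$, and $T\subset U\times\A^2$ be a closed subset. Suppose that $b,g\in R[\lambda]$ satisfy the following conditions:

{\rm (i)} $b(1)=1$ and $b$ vanishes on $T$;

{\rm (ii)} $g(0)=1$ and $g$ vanishes at each point $(u,\lambda,\mu)\in T$ for which $u\in W$ or $\mu=0$.

Then there are $\Lambda\in tIR[t]$ and $Q\in R[\lambda]$ with $Q(0)=1$ such that the image of the morphism
$$\gamma:U\times\A^1\to U\times\A^2,\qquad \gamma(u,t)=\big(u,\ \Lambda(u,t),\ t\,Q(u,\Lambda(u,t))\big),$$
does not meet $T\cap\{\mu\neq0\}$.
\end{lem}

\begin{proof}
By (ii) and the Nullstellensatz, after replacing $g$ by its power we have
\begin{equation}\label{cri.eq1}
g=\sum_{j=1}^e a_j\mu^j\quad\text{on }T,\qquad\text{where } a_j\in IR[\lambda].
\end{equation}
Write $b=1+\sum_{i=1}^d b_i(1-\lambda)^i$ with $d\geq 1$ and $b_i\in R$. Put
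$$P(\omega)=\omega^d+b_1\omega^{d-1}+\ldots+b_d\in R[\omega],\qquad \zeta=\frac{1-b}{1-\lambda}+b\in R[\lambda].$$
Then $\zeta(0)=1$. On the set $\{b=0\}$ one has $\zeta=(1-\lambda)^{-1}$ and, therefore, $P(\zeta)=0$.

Let $m$ be an upper bound for the degrees of $g,a_1,\ldots,a_e$ in $\lambda$ and put $Q=g\zeta^m$. Then $Q(0)=1$. We can write $a_jg^{j-1}=\sum_{i=0}^{mj}a_{ji}(1-\lambda)^i$ with $a_{ji}\in I$. For $c_j(\omega)=\sum_{i=0}^{mj}a_{ji}\omega^{mj-i}\in IR[\omega]$ we get
\begin{equation}\label{cri.eq2}
a_jQ^j=g\,c_j(\zeta)\quad\text{on }\{b=0\}.
\end{equation}
Define $\Lambda\in R[t]$ by the condition that $1-\Lambda$ is the determinant of multiplication by $1-\sum_jc_j(\omega)t^j$ on the free $R[t]$-module $R[t,\omega]/(P)$. This operator is the identity modulo $tIR[t]$, so $\Lambda\in tIR[t]$. For every point $(u,t)$ one has
\begin{equation}\label{cri.eq3}
1-\Lambda(u,t)=\prod_{P(u,\omega)=0}\Big(1-\sum_jc_j(u,\omega)t^j\Big),
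\end{equation}
where the roots are taken with multiplicities.

Suppose that $\gamma(u,t)=(u,\lambda,\mu)\in T$ with $\mu\neq0$. Then $b(u,\lambda)=0$, and $g(u,\lambda)\neq0$ since $\mu=tQ(u,\lambda)$. Substituting this value of $\mu$ in \eqref{cri.eq1}, using \eqref{cri.eq2} and dividing by $g(u,\lambda)$, we obtain $\sum_jc_j(u,\zeta(u,\lambda))t^j=1$. As $\zeta(u,\lambda)$ is a root of $P(u,\cdot)$, Formula \eqref{cri.eq3} gives $\lambda=\Lambda(u,t)=1$. This contradicts $b(u,1)=1$.
\end{proof}

\begin{nota}\label{cri.n1}
For a rational spray $\tau$ on a smooth variety $Y$ and a closed set $W\subset Y$ we denote by $W^\tau$ the closure of $\tau((W\times\A^1)\cap\Dom\tau)$ in $Y$. Note that $\dim W^\tau\leq\dim W+1$.
\end{nota}

\begin{prop}\label{cri.p1}
Let $\tau$ and $\sigma$ be rational sprays on a smooth variety $Y$, $W\subset Y$ be a closed set, and $S$ be a nonempty finite set contained in an affine open subset of $Y$. Suppose that for every $z\in S$

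{\rm (1)} $z\notin B(\tau)\cup B(\sigma)$;

{\rm (2)} $\tau(z,1)\notin\overline{B(\sigma)}$;

{\rm (3)} $z\notin\overline{W^\tau\cap B(\sigma)}$.

Then there are a rational spray $\sigma'$ and a neighborhood $U$ of $S$ such that
$$B(\sigma')\cap U\subset B(\tau)\setminus W$$
and $\sigma'(z,t)=\sigma(z,t)$ for all $z\in S\cap W$ and $t\in\A^1$.
\end{prop}

\begin{proof}
Let $U$ be an affine neighborhood of $S$. We regard $\tau$ as a morphism on $\Omega=(U\times\A^1)\cap\Dom\tau$ and consider the open subsets
$$\Omega_0=\tau^{-1}\big(Y\setminus\overline{W^\tau\cap B(\sigma)}\big),\qquad \Omega_1=\tau^{-1}\big(Y\setminus\overline{B(\sigma)}\big)$$
of $\Omega$. By the assumptions $\Omega_i$ contains $S\times\{i\}$ for $i=0,1$. Shrinking $U$ to a smaller affine neighborhood of $S$, we may assume that $\Omega_i$ contains $U\times\{i\}$. Hence there are $g,b\in\cO(U)[\lambda]$ with $g(0)=b(1)=1$ such that $g$ vanishes outside $\Omega_0$ and $b$ vanishes outside $\Omega_1$.

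The set of $(u,\lambda)\in\Omega$ with $(\tau(u,\lambda),0)\in\Dom\sigma$ is open and, by (1), contains $S\times\{0\}$. Choose $h\in\cO(U)[\lambda]$ which vanishes outside this set and equals $1$ on $S\times\{0\}$. By Lemma \ref{pre.l1}, for large $m$ the rational map
$$G:U\times\A^2\dashrightarrow Y,\qquad G(u,\lambda,\mu)=\sigma\big(\tau(u,\lambda),\,h(u,\lambda)^m\mu\big),$$
is regular and equal to $\tau$ at the points of $\Omega\times\{0\}$. It is also regular at $(u,\lambda,\mu)$ for every $\mu$ whenever $(u,\lambda)\in\Omega$ and $\tau(u,\lambda)\notin B(\sigma)$.

Let $T$ be the complement of $\Dom G$ in $U\times\A^2$ and let $(u,\lambda,\mu)\in T$. By the above, $(u,\lambda)\notin\Omega_1$. If $\mu=0$, then $(u,\lambda)\notin\Omega$. If $u\in W$, then $(u,\lambda)\notin\Omega_0$, since otherwise $\tau(u,\lambda)$ would lie in $W^\tau\setminus B(\sigma)$. Thus Lemma \ref{cri.l1} applies to $T$, $W\cap U$, $b$ and $g$. Let $\gamma$ and $\Lambda$ be as in that lemma and put $\sigma'=G\circ\gamma$. As $\gamma(u,0)=(u,0,0)\in\Omega\times\{0\}$, this is a rational spray.

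Let $u\in B(\sigma')\cap U$. Then $\gamma(u,t)\in T$ for some $t$, and the last coordinate of this point is zero by Lemma \ref{cri.l1}. Hence $(u,\Lambda(u,t))\notin\Omega$, so $u\in B(\tau)$. Furthermore, $\Lambda(u,t)\neq0$ because $U\times\{0\}\subset\Omega$, and so $u\notin W$. Finally, for $z\in S\cap W$ we have $\gamma(z,t)=(z,0,t)$ and $h(z,0)=1$, whence $\sigma'(z,t)=\sigma(z,t)$.
\end{proof}

\section{Main Theorem I}

For the application to blowups we need Theorem \ref{int.t1} in a more precise form.

\begin{thm}\label{main.t1}
Let $\varphi:(U\times\A^N)\setminus T\to Y$ be a partial spray and $y\in U$ be a point such that $\varphi_y$ is a dominant morphism. Then $V_y$ contains the image of the differential of $\varphi_y$ at $0$.
\end{thm}

Since the characteristic is zero, $\varphi_y$ is a submersion at some point. So after shrinking $U$ we may assume that $U$ is affine and that $\varphi_u$ is dominant for every $u\in U$. For $a\in\A^N$ let $\tau_a$ be the rational spray given by $\tau_a(u,t)=\varphi(u,ta)$. We first record what a general line achieves. Part (2) below rests on the usual way of gaining properness by avoiding a set at infinity, cf. \cite[Section 3]{Ka22} and \cite[Lemma 2.2]{DKZ}.

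\begin{lem}\label{main.l1}
There is a dense open set $U^0\subset U$ such that for every closed $Z\subset Y$, every finite $S\subset U^0$ and a general $a\in\A^N$ (depending on $Z$ and $S$) one has

{\rm (1)} $\dim(Z\cap U\cap B(\tau_a))\leq\dim Z-2$ and $y\notin B(\tau_a)$;

{\rm (2)} $S\cap\overline{B(\tau_a)}=\emptyset$;

{\rm (3)} $\tau_a(z,1)\in U^0$ for every $z\in S\cup\{y\}$.
\end{lem}

\begin{proof}
If $(u,ta)\in T$, then $t\neq0$. Hence the set
$$\{(u,t,a)\in(Z\cap U)\times\A^1\times\A^N\mid (u,ta)\in T\}$$
has dimension at most $\dim Z+1+(N-3)$. Its fiber over a general $a$ has dimension at most $\dim Z-2$, and the projection of this fiber to $U$ contains $Z\cap U\cap B(\tau_a)$. Applying this to $Z$ and to $\{y\}$ we get (1).

The closure $\bar T$ of $T$ in $U\times\PP^N$ has dimension at most $\dim U+N-3$. Let $U^0$ be a dense open set over which the fibers of $\bar T$ have dimension at most $N-3$. For $z\in S$ the set $\bar T_z$ does not contain the origin of $\A^N$, so it misses the projective line $L$ through the origin and a general $a$. The projection of $\bar T\cap(U\times L)$ to $U$ is closed, contains $U\cap B(\tau_a)$ and does not contain $z$. This gives (2). Statement (3) holds since $\tau_a(z,1)=\varphi_z(a)$ and $\varphi_z$ is dominant.
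\end{proof}

\begin{proof}[Proof of Theorem \ref{main.t1}]
Assume the contrary. Then $\dot\tau_a(y)\notin V_y$ for a general $a$. We prove by induction on $m$ that for every closed $Z\subset Y$ with $\dim Z\leq m$ and every finite $S\subset U^0$ there is a rational spray $\sigma$ such that
\begin{itemize}
\item[(a)] $y\notin B(\sigma)$ and $\dot\sigma(y)\notin V_y$;
\item[(b)] $S\cap\overline{B(\sigma)}=\emptyset$;
\item[(c)] $y\notin\overline{Z\cap B(\sigma)}$.
\end{itemize}
For $Z=Y$ such a $\sigma$ is a local spray at $y$ whose velocity is not in $V_y$, which is absurd.

Given $Z$ and $S$, let $\tau=\tau_a$ for a general $a$. If $m\leq2$, then by Lemma \ref{main.l1} the set $Z\cap U\cap B(\tau)$ is finite and does not contain $y$, and we can take $\sigma=\tau$.

Let $m\geq3$ and let $W$ be the closure of $(Z\cap U\cap B(\tau))\cup\{y\}$ in $Y$. By Lemma \ref{main.l1}(1) we have $\dim W\leq m-2$, so
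\begin{equation}\label{main.eq1}
\dim W^\tau\leq m-1.
\end{equation}
Put $S_0=S\cup\{y\}$ and $S'=S\cup\{\tau(z,1)\mid z\in S_0\}$. Then $S'\subset U^0$ by Lemma \ref{main.l1}(3). By the induction hypothesis there is a rational spray $\sigma$ that satisfies (a)--(c) for the pair $(W^\tau,S')$.

Let us check the assumptions of Proposition \ref{cri.p1} for $\tau,\sigma,W$ and the subset $S_0$ of the affine set $U$. Assumption (1) follows from Lemma \ref{main.l1} and from (a) and (b). Assumption (2) follows from (b). Assumption (3) follows from (c) for $z=y$ and from (b) for $z\in S$. Hence there are a rational spray $\sigma'$ and a neighborhood $U'\subset U$ of $S_0$ with
$$B(\sigma')\cap U'\subset B(\tau)\setminus W .$$
As $y\in W$, we have $y\notin B(\sigma')$ and $\dot\sigma'(y)=\dot\sigma(y)$, so $\sigma'$ satisfies (a). It satisfies (b) for $S$ because $\tau$ does. Finally, $Z\cap U'\cap B(\sigma')$ is empty by the definition of $W$, so $\sigma'$ satisfies (c) for $Z$. This completes the induction.
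\end{proof}

A morphism which is a submersion at some point is dominant. Hence Theorem \ref{int.t1} follows from Theorems \ref{main.t1} and \ref{pre.t1}.

\begin{cor}\label{main.c1}
If a closed set $C\subset X$ is small for a dominating spray on $X$, then $X\setminus C$ is elliptic. More precisely, $V_y=T_yY$ at every point $y$ of $Y=X\setminus C$.
\end{cor}

\begin{proof}
Apply Lemma \ref{pre.l3} to the inclusion of an affine neighborhood $U\subset X\setminus C$ of $y$. The restriction of $\varphi$ to the complement of $T=\varphi^{-1}(C)$ is a partial spray with values in $Y$, and $\varphi_y$ is a submersion at $0$. It remains to use Theorems \ref{main.t1} and \ref{pre.t1}.
\end{proof}

In the next application no general position is needed.

\begin{cor}\label{main.c2}
Let $\pi:F\to X$ be a vector bundle over a smooth elliptic variety and $C\subset F$ be a closed set whose intersection with each fiber has codimension at least $3$ in that fiber. Then $F\setminus C$ is elliptic.
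\end{cor}

\begin{proof}
Let $U\subset F\setminus C$ be an affine open set. The pullback of a dominating spray to $U$ is generated by global sections. So there is a morphism $f:U\times\A^N\to X$ such that $f(u,0)=\pi(u)$ and each $f_u$ is a submersion at $0$. Extend the tautological section of $f^*F$ over $U\times\{0\}$ to a global section $\eta_0$, and let global sections $\eta_1,\ldots,\eta_M$ generate $f^*F$. Consider
$$\varphi:U\times\A^N\times\A^M\to F,\qquad \varphi(u,a,c)=\eta_0(u,a)+\sum_i c_i\eta_i(u,a).$$
Then $\varphi(u,0,0)=u$ and $\varphi_u$ is a submersion at the origin. For fixed $(u,a)$ the map $\varphi$ is an affine surjection onto a fiber of $F$. Hence the fibers of $\varphi^{-1}(C)$ over $U$ have codimension at least 3, and Theorem \ref{int.t1} applies.
\end{proof}

\section{Main Theorem II}

\begin{nota}\label{main2.n1}
Throughout this section $(E,p,s)$ is a dominating spray on a smooth variety $X$ of dimension $n$, $C\subset X$ is a smooth closed subset which is small for it, and $\beta:Y\to X$ is the blowup along $C$. We fix a point $y\in\beta^{-1}(C)$ and put $x=\beta(y)$. Let $C_0$ be the component of $C$ through $x$ and $c=\codim_XC_0$. Choose local parameters $f_1,\ldots,f_n$ at $x$ such that $C$ is given near $x$ by $f_1=\ldots=f_c=0$ and the functions
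$$z=f_1,\qquad \xi_i=f_i/f_1\quad(2\leq i\leq c),\qquad f_{c+1},\ldots,f_n$$
are local parameters on $Y$ at $y$. Put $\nu=\partial/\partial z\in T_yY$. The kernel of $d\beta:T_yY\to T_xX$ is spanned by the vectors $\partial/\partial\xi_i$, and its image is $\bk\,d\beta(\nu)\oplus T_xC$.

Let $U$ be an affine neighborhood of $y$ on which $z$ generates the ideal of $D=U\cap\beta^{-1}(C)$, and such that $\beta(D)\subset C_0$. We shall shrink $U$ several times. Let $\rho$, $\iota$ and $\varphi:U\times\A^N\to X$ be as in Lemma \ref{pre.l3}.
\end{nota}

A family of curves in $X$ lifts to $Y$ if the preimage of $C$ is a Cartier divisor. We begin with a finite \'etale cover of $U$ that will serve as this divisor. The use of relative curves for such purposes is familiar from geometric presentation lemmas, see, e.g., \cite{OP}.

\begin{lem}\label{main2.l1}
Let $w\in T_xC$. After shrinking $U$ there are a finite \'etale morphism $\pi:\Delta\to U$, a closed subscheme $D'\subset\Delta$ which $\pi$ maps isomorphically onto $D$, and a morphism $q:\Delta\to\A^N$ such that

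{\rm (1)} $q$ vanishes on $D'$;

{\rm (2)} for every $\delta\in\Delta$ the point $\kappa(\delta)=\varphi(\pi(\delta),q(\delta))$ lies in $C$ and $\varphi_{\pi(\delta)}$ is a submersion at $q(\delta)$;

{\rm (3)} at the point $o\in D'$ over $y$ the differential of $\kappa$ sends the lift of $\nu$ to $w$.
\end{lem}

\begin{proof}
{\em Step 1: the choice of a general point.}
Let $K$ be the intersection of $s^{-1}(C_0)$ with the open set on which $(p,s):E\to X\times X$ is smooth. Then $K$ is smooth over $X$ of relative dimension $d=\rk E-c$, and it contains the zero vectors over $C_0$. The tangent space to its fiber $K_x$ at the origin is
$$A=\{e\in E_x\mid ds_x(e)\in T_xC\}.$$
Let $\bar K$ be the closure of $K$ in the fiberwise projective completion of $E$. The closed set $\partial K=\bar K\setminus K$ has dimension less than $n+d$, so its general fiber over $X$ has dimension less than $d$. As $s_x$ is dominant, there is a section $\alpha$ of $\beta^*E$ over $U$ such that $\dim(\partial K)_{x_1}<d$ for $x_1=s(\alpha(y))$. Put
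$$H=U\times\A^1,\qquad g:H\to X,\quad g(u,\lambda)=s(\lambda\alpha(u)),\qquad F=g^*E.$$
We write the points of $F$ as $(u,\lambda,e)$ and put $o=(y,0,0)$. The fibers of $F$ over $(y,0)$ and $(y,1)$ are $E_x$ and $E_{x_1}$.

{\em Step 2: a relative curve.}
Since $H$ is affine, there are fiberwise linear functions $\psi_1,\ldots,\psi_d$ on $F$ whose restrictions to $A\subset E_x$ form a basis of $A^*$. By Bertini's theorem $d$ general hyperplanes in the projective completion of $E_{x_1}$ have no common point on $(\partial K)_{x_1}$ and meet $K_{x_1}$ transversally. Extend their affine equations to fiberwise affine functions $\psi'_1,\ldots,\psi_d'$ on $F$. Choose $e_0\in E_x$ with $ds_x(e_0)=w-d\beta(\nu)$ and put
$$\chi_i=(1-\lambda)\big(\psi_i-\psi_i(e_0)z\big)+\lambda\psi_i',\qquad i=1,\ldots,d.$$
The homogenizations of the $\chi_i$ cut out a closed subscheme $\bar M$ of $H\times_X\bar K$, which is proper over $H$. Let $M$ be the open set of those points of $\bar M$ which lie in $H\times_XK\subset F$ and at which $\bar M\to H$ is \'etale. By the Jacobian criterion $M$ contains $o$ and the whole fiber of $\bar M$ over $(y,1)$. Hence $M$ is finite over a neighborhood $H_1$ of $(y,1)$.

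Let $\Gamma$ be the connected component of $M$ through $o$. It is a smooth variety which is \'etale over $H$ and finite over $H_1$. Let $\bar\Gamma$ be the normalization of $U\times\PP^1$ in the function field of $\Gamma$. By Zariski's main theorem $\Gamma$ is an open subset of $\bar\Gamma$, and it contains the preimage of $H_1$. Since $(\{y\}\times\PP^1)\setminus H_1$ is finite, the fiber $\bar\Gamma_y$ of $\bar\Gamma\to U$ is the union of the smooth curve $\Gamma_y$ and a finite set.

The set $D'=\{(u,0,0)\mid u\in D\}$ lies in $\bar M$ and contains $o$. After shrinking $U$ it lies in $\Gamma$. Being a section over $D$, it is closed in $\bar\Gamma$.

{\em Step 3: the divisor.}
Let $\cI$ be the ideal sheaf of $D'$ in $\bar\Gamma$ and $\cL$ be the pullback of $\cO_{\PP^1}(1)$, which is ample. For some $m\geq1$ the sheaf $\cI^2\otimes\cL^m$ is generated by global sections $\eta_1,\ldots,\eta_k$. We regard $\lambda$, a polynomial of degree at most $m$, as a section of $\cL^m$, and put $\eta=\lambda+\sum\varepsilon_i\eta_i$ with general $\varepsilon_i\in\bk$. The $\eta_i$ have no common zero on $\bar\Gamma_y\setminus\{o\}$. Hence $\eta$ has no zeros on the finite set $\bar\Gamma_y\setminus\Gamma_y$ and, by Bertini's theorem, only simple zeros on $\Gamma_y\setminus\{o\}$. At $o$ we have $d\eta=d\lambda$, so this zero is simple too. The zero scheme $\Delta$ of $\eta$ is proper over $U$. Therefore, after shrinking $U$ it is contained in $\Gamma$ and is finite and \'etale over $U$. Clearly, $D'\subset\Delta$.

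For $\delta=(u,\lambda,e)\in\Delta$ define $q(\delta)$ by
$$(u,q(\delta))=\iota\big(u,(\lambda\alpha(u),e,0)\big).$$
Then (1) holds and $\kappa(\delta)=s(e)\in C$. The rest of (2) follows from Lemma \ref{pre.l3}(2). In $T_oF=T_yY\oplus\bk\oplus E_x$ the subspace $T_o\Delta$ consists of the vectors $(v,0,e)$ such that
$$d\beta(v)+ds_x(e)\in T_xC\quad\text{and}\quad\psi_i(e)=\psi_i(e_0)\,dz(v)\ \text{ for all } i.$$
So the lift of $\nu$ is $(\nu,0,e_0)$, and $d\kappa$ sends it to $d\beta(\nu)+ds_x(e_0)=w$.
\end{proof}

\begin{lem}\label{main2.l2}
After a further shrinking of $U$ the cover $\Delta$ can be identified over $U$ with a hypersurface $\{\ell(u,t)=0\}$ in $U\times\A^1$ in such a way that

{\rm (1)} $o=(y,0)$, $d\ell=dz+dt$ at $o$, and $\ell(u,0)$ is the product of $z$ and a unit;

{\rm (2)} $q$ is the restriction of $t\,q_0(u,t)$ for some morphism $q_0:U\times\A^1\to\A^N$.
\end{lem}

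\begin{proof}
The only point of $\Delta_y$ that lies on $D'$ is $o$. So the square of the ideal of $D'$ in $\cO(\Delta)$ contains a function $\theta$ that separates the points of $\Delta_y$. Put $t=\theta-z$. This function generates the algebra of the reduced fiber $\Delta_y$. By Nakayama's lemma, after shrinking $U$ we have $\cO(\Delta)=\cO(U)[t]/(\ell)$, where $\ell$ is the characteristic polynomial of $t$. The tangent space of $\Delta$ at $o=(y,0)$ is given by $dt=-dz$, so multiplying $\ell$ by a constant we get $d\ell=dz+dt$ at $o$.

As $t$ vanishes on $D'$, the function $\ell(u,0)$ is divisible by $z$. The quotient equals $1$ at $y$, and we may assume that it is a unit. Then $\cO(\Delta)/(t)=\cO(D)$, i.e., $t$ generates the ideal of $D'$ in $\cO(\Delta)$. Hence (2) follows from Lemma \ref{main2.l1}(1).
\end{proof}

\begin{nota}\label{main2.n2}
With $\ell$ and $q_0$ as in Lemma \ref{main2.l2} consider the morphism
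$$\Phi:U\times\A^1\times\A^N\to X,\qquad \Phi(u,t,a)=\varphi\big(u,\ t\,q_0(u,t)+t\,\ell(u,t)\,a\big).$$
On the reduced hypersurface $\Delta\times\A^N$ it coincides with $\kappa$ and so takes values in $C$. Hence the pullback of the ideal of $C$ has the form $\ell J$ for an ideal $J$. Let $T$ be the zero set of $J$. By the universal property of the blowup, the restriction of $\Phi$ to the complement of $T$ lifts to a morphism $\tilde\Phi$ into $Y$.
\end{nota}

\begin{lem}\label{main2.l3}
For every $a_0\in\A^N$ the map $(u,t,a)\mapsto\tilde\Phi(u,t,a_0+a)$ is a partial spray over $U$ with parameter space $\A^{N+1}$, and its restriction to the fiber over $y$ is dominant.
\end{lem}

\begin{proof}
On $\{t=0\}$ we have $\Phi=\beta$, so the restriction of $\ell J$ to this set is generated by $z$. By Lemma \ref{main2.l2}(1) the restriction of $J$ is the unit ideal. Thus $T$ does not meet $\{t=0\}$. Furthermore, $\tilde\Phi(u,0,a)=u$, since this holds for $u\notin D$.

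Fix $(u,t)$ with $t\neq0$. We claim that the fiber $T_{(u,t)}\subset\A^N$ has codimension at least 3. If $\ell(u,t)\neq0$, then it is the preimage of $\varphi_u^{-1}(C)$ under an affine automorphism of $\A^N$, and we use Lemma \ref{pre.l3}(3). Let $\ell(u,t)=0$, and let $f$ be a function which is regular near $\kappa(u,t)$ and vanishes on $C$. Near $\{(u,t)\}\times\A^N$ the function $G_f=(f\circ\Phi)/\ell$ is regular, and Taylor's formula gives
\begin{equation}\label{main2.eq1}
G_f(u,t,a)\equiv G_f(u,t,0)+t\,d(f\circ\varphi_u)_{tq_0(u,t)}(a)\pmod{t^2\ell}.
\end{equation}
Let $f$ run through local equations of $C$ at $\kappa(u,t)$ with independent differentials. There are at least three of them, and the corresponding functions $G_f$ generate $J$. By \eqref{main2.eq1} and Lemma \ref{main2.l1}(2) their restrictions to $\{(u,t)\}\times\A^N$ are affine functions with independent linear parts. This proves the claim. Hence $\dim T_u\leq(N+1)-3$ for every $u\in U$.

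Finally, if $t\,\ell(y,t)\neq0$, then $\Phi(y,t,\cdot)$ is dominant together with $\varphi_y$. Since $\beta$ is birational, $\tilde\Phi(y,t,\cdot)$ is dominant too.
\end{proof}

\begin{thm}\label{main2.t1}
Let $X$ be a smooth elliptic variety and $C\subset X$ be a smooth closed subset which is small for a dominating spray. Then the blowup $Y$ of $X$ along $C$ is elliptic.
\end{thm}

\begin{proof}
By Theorem \ref{pre.t1} and Corollary \ref{main.c1} it suffices to show that $V_y=T_yY$ for $y\in\beta^{-1}(C)$. Take any $w\in T_xC$ and let $\Phi$ and $\tilde\Phi$ be the corresponding morphisms from Notation \ref{main2.n2}. By Lemma \ref{main2.l3} and Theorem \ref{main.t1} the vector
$$v(a)=\frac{\partial\tilde\Phi}{\partial t}(y,0,a)$$
belongs to $V_y$ for every $a\in\A^N$.

The lift of $\nu$ to $T_o\Delta$ is $\nu-\partial/\partial t$. As $\Phi(\cdot,\cdot,a)$ restricts to $\kappa$ on $\Delta$ and to $\beta$ on $\{t=0\}$, Lemma \ref{main2.l1}(3) yields
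\begin{equation}\label{main2.eq2}
d\beta(v(a))=d\beta(\nu)-w.
\end{equation}
For $i\leq c$ put $G_i=(f_i\circ\Phi)/\ell$. By Lemma \ref{main2.l2}(1) we have $G_1(y,0,a)=1$ and $G_i(y,0,a)=0$ for $i\geq2$. Since $\xi_i\circ\tilde\Phi=G_i/G_1$, Formula \eqref{main2.eq1}, which is valid near $\{(y,0)\}\times\A^N$ as well, shows that
$$d\xi_i(v(a))=\frac{\partial G_i}{\partial t}(y,0,a)=d\xi_i(v(0))+d(f_i\circ\varphi_y)_0(a),\qquad 2\leq i\leq c.$$
The morphism $\varphi_y$ is a submersion at $0$, so these $c-1$ numbers take arbitrary values as $a$ varies. Hence every solution $v\in T_yY$ of the equation $d\beta(v)=d\beta(\nu)-w$ from \eqref{main2.eq2} is of the form $v(a)$. As $w$ runs through $T_xC$, these solutions fill the affine hyperplane $\{dz=1\}$, which spans $T_yY$.
\end{proof}

Corollary \ref{main.c1} and Theorem \ref{main2.t1} together give Theorem \ref{int.t2}.

\begin{proof}[Proof of Corollaries \ref{int.c1}, \ref{int.c2} and \ref{int.c3}]
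Fix a dominating spray $(E,p,s)$ on $X$. In each case we have to check that $C$ is small for it. The morphisms $s^j:E^j\to X$, $j=0,1,2$, are surjective. By Chevalley's theorem there is a finite partition of $X$ into locally closed subvarieties $X_i$ such that the fibers of $s^j$ over $X_i$ have a constant dimension $\delta_{ij}$. Then
\begin{equation}\label{main2.eq3}
\dim X_i+\delta_{ij}=\dim (s^j)^{-1}(X_i)\leq\dim E^j .
\end{equation}
Since $E^j$ is irreducible, the inequality is strict when $\dim X_i<\dim X$.

If $\dim(C\cap X_i)\leq\dim X_i-3$ for all $i$, then $C$ is small by \eqref{main2.eq3}. An intersection of three or more general members of base point free linear systems satisfies this condition, and it is smooth by Bertini's theorem. This proves Corollary \ref{int.c2}.

Let $\dim X\geq3$ and let $\Sigma$ be the closure of the union of those $X_i$ whose dimension is at most 1. If $\dim X_i\geq2$, then $\delta_{ij}\leq\dim E^j-3$ by \eqref{main2.eq3}; for $\dim X_i=2$ we use that the inequality is strict. So every finite subset of $X\setminus\Sigma$ is small, which proves Corollary \ref{int.c1}.

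Finally, if $s$ is flat, then so is $s^2$, which is the composition of $s$ with a base change of $s$. Hence every closed set of codimension at least 3 is small, and Corollary \ref{int.c3} follows.
\end{proof}

\begin{rem}\label{main2.r1}
If the fibers of $T$ in Theorem \ref{main.t1} have codimension 2, then in place of \eqref{main.eq1} one gets only $\dim W^\tau\leq m$ and the induction does not terminate. For this reason our method does not cover centers of codimension 2. Nor does it cover a center into which every dominating spray on $X$ sends a subset of codimension at most 2 in $E$; we do not know whether such centers of codimension at least 3 exist. The behavior of ellipticity under blowdowns, which is the other half of Gromov's question, is not addressed here.
\end{rem}

\end{document}
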